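# A short proof of the Andrews–Miller theorem on inverting the Hopf map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Miller computed the $\eta$-inverted motivic stable stems over an algebraically closed field of characteristic zero. The main step was to compute the $\alpha_1$-inverted Adams–Novikov $E_2$-term. We give a short proof of that step which uses no spectral sequence. The key point is that, for $n\ge2$, the $\alpha_1$-inverted cohomology of $BP_*/I_n$ has only two basis elements, $1$ and $v_n$.

## 1. Introduction

We work at the prime $2$. Let $H_0^{s,u}=\operatorname{Ext}^{s,u}_{BP_*BP}(BP_*,BP_*)$. Write $\alpha_k\in H_0^{1,2k}$ for the standard generator, which is called $\overline\alpha_k$ in [AM]. In the cobar complex, with Hazewinkel's generators $v_i$, the classes we need are represented by
$$
\alpha_k=\tfrac12\,d(v_1^k)\quad(k\text{ odd}),\qquad \alpha_4=\tfrac1{16}\,d(v_1^4-8v_1v_2).
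$$

Let $S$ be the motivic sphere spectrum over an algebraically closed field of characteristic zero. Let $\eta\in\pi_{1,1}S$ and $\sigma\in\pi_{7,4}S$ be the Hopf maps. Let $\mu_9\in\pi_{9,5}S$ be an element detected by $\alpha_5$, as in [AM, Ho]; any such element will do. We prove the two main results of Andrews and Miller [AM].

**Theorem A.** $\ \alpha_1^{-1}H_0=\mathbb F_2[\alpha_1^{\pm1},\alpha_3,\alpha_4]/(\alpha_4^2)$.

**Theorem B.** *We have $2\eta=0$, the element $\sigma^2$ is killed by a power of $\eta$, and*
$$
\pi_{*,*}(\eta^{-1}S)=\eta^{-1}\pi_{*,*}S=\mathbb F_2[\eta^{\pm1},\sigma,\mu_9]/(\sigma^2).
$$

### Previous proofs

Theorem B was conjectured by Guillou and Isaksen [GI]. I know of three proofs.

* Andrews and Miller [AM] deduce it from Theorem A. To prove Theorem A they localize the algebraic Novikov spectral sequence and prove that the localization converges. They then compute an infinite family of differentials by tracking terms in lifts of cobar cocycles. They identify the generators using a second such spectral sequence, for the Moore spectrum.
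* Culver and Quigley [CQ] use the $kq$-resolution. This requires the $kq$-cooperations, motivic lifts of Mahowald's differentials in the $bo$-resolution, and a vanishing line.
* Bachmann and Hopkins [BH] prove a much more general theorem, over every field of characteristic different from $2$. They use Adams operations on Hermitian $K$-theory, special linear cobordism, and completeness theorems for motivic spectra.

Ormsby and Röndigs [OR] extend Theorem B to other fields, taking Theorems A and B as input. See [Mr] for a recent survey.

### What is new

The new contribution is the proof of Theorem A in §§2–4. It rests on the identity
$$
\alpha_1^{-1}\operatorname{Ext}_{BP_*BP}(BP_*,BP_*/I_n)=\mathbb F_2[\alpha_1^{\pm1},v_n]/(v_n^2)\qquad(2\le n<\infty).
$$
We prove this by descending from $n=\infty$ along the usual Bockstein long exact sequences (compare [MRW]). Two more exact sequences then reach $n=0$. The only inputs are elementary homological algebra and the textbook description of $BP_*BP$. The argument replaces §§3–7 of [AM] in the proof of both theorems.

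Some ingredients are shared with [AM]. The right unit formula (1) below is also the source of their differentials, and they use a lift like the case $n=2$ of Lemma 3 to locate $\alpha_4$. The short deduction of Theorem B in §5 is theirs, and uses the same standard motivic facts.

Section 6 is not needed for Theorems A and B. It recovers the isomorphism range of [AM], with slightly better constants, and the motivic Adams differentials.

## 2. Setup

Let $A=BP_*=\mathbb Z_{(2)}[v_1,v_2,\dots]$ and $\Gamma=BP_*BP=A[t_1,t_2,\dots]$, where $|v_i|=|t_i|=2(2^i-1)$. This Hopf algebroid represents $2$-typical formal group laws and their strict isomorphisms. Put $v_0=2$ and $t_0=1$. For $0\le n\le\infty$, let $I_n$ be the invariant ideal $(v_i:0\le i<n)$. We use the standard formulas [Ra, §4.3]
$$
\eta_Rv_1=v_1+2t_1,\qquad \eta_Rv_{n+1}\equiv v_{n+1}+v_nt_1^{2^n}+v_n^2t_1 \pmod{I_n}\quad(n\ge1),\tag{1}
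$$
$$
\Delta t_k\equiv\sum_{i+j=k}t_i\otimes t_j^{2^i}\pmod{I_k}.\tag{2}
$$
Formula (2) is most familiar modulo $I_\infty$. It holds modulo $I_k$ because the only additional term allowed by degree is $v_k\cdot1\otimes1$, and the counit excludes this term.

Let $\Omega_n$ be the normalized cobar complex of $(A/I_n,\Gamma/I_n)$. It is free over $A/I_n$ on the symbols $[m_1|\cdots|m_s]$, where the $m_i\neq1$ are monomials in the $t_j$. On $0$-cochains, $dx=\eta_Rx-x$. Its cohomology is the graded-commutative ring
$$
H_n=\operatorname{Ext}_\Gamma(A,A/I_n).
$$

The *coweight* of an element of cohomological degree $s$ and internal degree $u$ is $u/2-s$. Thus $v_n$ has coweight $2^n-1$. An entry $m_i$ of a cobar symbol contributes $|m_i|/2-1\geq 0$, with equality only for $m_i=t_1$. The differential lowers coweight by one.

The class $h=\alpha_1=[t_1]$ has coweight zero, and $2h=0$ by (1). Invert $h$ and set it equal to $1$. That is, define
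$$
T_n=\bigoplus_{c\ge0}T_n^c,\qquad T_n^c=\operatorname{colim}\big(H_n^{0,2c}\xrightarrow{h}H_n^{1,2c+2}\xrightarrow{h}\cdots\big).
$$
Then $T_n$ is a commutative $\mathbb F_2$-algebra graded by coweight, and $h^{-1}H_n=T_n[h^{\pm1}]$.

For $n<\infty$, the short exact sequence $0\to\Omega_n\xrightarrow{v_n}\Omega_n\to\Omega_{n+1}\to0$ gives a long exact sequence of $T_n$-modules
$$
\cdots\to T_n^{\,c-2^n+1}\xrightarrow{v_n}T_n^{\,c}\longrightarrow T_{n+1}^{\,c}\xrightarrow{\delta_n}T_n^{\,c-2^n}\xrightarrow{v_n}T_n^{\,c-1}\to\cdots.\tag{3}
$$

We start from the case $n=\infty$. The Hopf algebra $P=\Gamma/I_\infty=\mathbb F_2[t_1,t_2,\dots]$ is the dual Steenrod algebra with degrees doubled. So the next lemma is a classical theorem of Adams [Ad1]. We include a version of the standard proof.

**Lemma 1.** $T_\infty=\mathbb F_2$, *concentrated in coweight zero.*

*Proof.* Let $E=P/(t_1^2,t_2,t_3,\dots)$, so that $H^*(E;\mathbb F_2)=\mathbb F_2[h]$. In coweight zero, $\Omega_\infty$ is spanned by the powers of $h$, and these are nonzero in $H^*(E;\mathbb F_2)$. It therefore suffices to show that $H_\infty^{s,u}=0$ for $2s<u<4s$.

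A left $E$-comodule is a vector space with a differential $\partial$. If $\partial$ is acyclic, the comodule is cofree and has no higher cohomology. Consider the left $P$-comodule
$$
N=P\,\square_E\,\mathbb F_2=\mathbb F_2[t_1^2,t_2,t_3,\dots].
$$
By (2), $\partial$ acts on $N$ as a derivation with $\partial t_k=t_{k-1}^2$. So $(N,\partial)$ is the tensor product of the complexes $\mathbb F_2[t_{k-1}^2]\{1,t_k\}$ for $k\ge2$, each of which has homology $\mathbb F_2\{1\}$. Hence $L=N/\mathbb F_2$ is acyclic, and so is $L^{\otimes k}$ for every $k\geq1$.

The sequences $0\to L^{\otimes k}\to N\otimes L^{\otimes k}\to L^{\otimes(k+1)}\to0$ give connecting maps
$$
H^{0,u}(P;L^{\otimes s})\to H^{1,u}(P;L^{\otimes(s-1)})\to\cdots\to H^{s,u}(P;\mathbb F_2).
$$
By change of rings, their cokernels embed in the groups
$$
H^{s-k,u}(P;N\otimes L^{\otimes k})=H^{s-k,u}(E;L^{\otimes k}),\qquad 0\le k<s.
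$$
For $u\ne2s$ these groups vanish, so all the connecting maps are onto. Since $L$ starts in degree $4$, the group $H^{0,u}(P;L^{\otimes s})$ is zero for $u<4s$. ∎

## 3. The rings $T_n$ for $n\ge2$

In this section $n$ is finite.

**Lemma 2.** *For $n\ge2$, we have $T_n^0=\mathbb F_2$ and $T_n^c=0$ for $0<c<2^n-1$. Moreover, $v_n\ne0$ in $T_n$.*

*Proof.* The map $\Omega_n\to\Omega_\infty$ is onto, and it is bijective in coweights below $2^n-1$. Since $d$ lowers coweight, the map is a cohomology isomorphism in those coweights. The first claim now follows from Lemma 1.

Applied to $n+1$, the first claim gives $T_{n+1}^{2^n}=0$. By (3), multiplication by $v_n$ is then injective on $T_n^0$. ∎

**Lemma 3.** *For $n\ge2$, the class $[t_1^{2^n}]$ is zero in $T_n$. Consequently $\delta_n(v_{n+1})=v_n$.*

*Proof.* By Lemma 1, after appending enough copies of $t_1$ we have an equation
$$
[t_1^{2^n}|t_1|\cdots|t_1]=dy\qquad\text{in }\Omega_\infty,
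$$
where $y$ has coweight $2^n$. A cobar symbol involving some $t_k$ with $k>n$ has coweight at least $2^{n+1}-2$, which exceeds $2^n$ because $n\geq2$. So $y$ involves only $t_1,\dots,t_n$.

By (2), the coproducts of $t_1,\dots,t_n$ are given by the same formulas modulo $I_n$ as modulo $I_\infty$. The same equation therefore holds in $\Omega_n$, which proves the first claim. Finally, (1) gives
$$
\delta_n(v_{n+1})=[t_1^{2^n}]+v_n[t_1]=v_n\quad\text{in }T_n.\qquad ∎
$$

**Proposition 4.** $T_n=\mathbb F_2[v_n]/(v_n^2)$ *for every $n\ge2$.*

*Proof.* We have $v_n\neq0$ by Lemma 2, and $v_n^2=v_n\,\delta_n(v_{n+1})=0$ by Lemma 3 and (3). It remains to show that $1$ and $v_n$ span $T_n$.

Suppose that, for some $n\ge2$ and some $c$, there is an $x\in T_n^c$ outside this span. Lemma 2 gives $c\ge2^n-1$. We may therefore choose $c$ as small as possible and then, for this $c$, choose $n$ as large as possible.

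By maximality of $n$, the image of $x$ in $T_{n+1}^c$ is $0$ or $v_{n+1}$. This image is killed by $\delta_n$, whereas $\delta_n(v_{n+1})=v_n\ne0$. So the image is $0$, and $x=v_ny$ for some $y$ of smaller coweight. By minimality of $c$, the element $y$ lies in the span of $1$ and $v_n$. Since $v_n^2=0$, so does $x$. This is a contradiction. ∎

## 4. Proof of Theorem A

Let $a\in T_0^3$ and $b\in T_0^2$ be the classes of $\alpha_4$ and $\alpha_3$. We use the same names for their images in $T_1$.

**Step 1: the images of the generators.** For odd $k$, formula (1) gives
$$
\tfrac12d(v_1^k)\equiv v_1^{k-1}t_1\pmod 2.\tag{4}
$$
In particular, $b=v_1^2$ in $T_1$.

By (1) we can also write $\eta_Rv_2=v_2+v_1t_1^2+v_1^2t_1+2z$ with $z\in\Gamma$. Then
$$
\begin{aligned}
d(v_1^4)&=8v_1^3t_1+24v_1^2t_1^2+32v_1t_1^3+16t_1^4,\\
d(v_1v_2)&=v_1^3t_1+v_1^2t_1^2+2v_1z+2t_1\,\eta_Rv_2.
\end{aligned}
$$
Hence
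$$
\tfrac1{16}d(v_1^4-8v_1v_2)=t_1^4-t_1\,\eta_Rv_2+v_1(v_1t_1^2+2t_1^3-z)\equiv t_1^4+v_2t_1\pmod{I_2}.
$$
By Lemma 3, $a$ maps to $v_2$ in $T_2$.

**Step 2: a basis of $T_1$.** By Step 1 and Proposition 4, the map $T_1\to T_2$ is onto. So (3) becomes a short exact sequence
$$
0\to T_1\xrightarrow{v_1}T_1\to T_2\to0,
$$
in which $1$ and $a$ map to a basis of $T_2$. By induction on coweight, the elements $v_1^i$ and $v_1^ia$, for $i\ge0$, form a basis of $T_1$.

**Step 3: a basis of $T_0$.** Since $2=0$ in $T_0$, the sequence (3) identifies $T_0$ with the subring $\ker\delta_0$ of $T_1$. Let $R\subseteq T_0$ be the span of the elements $b^i=v_1^{2i}$ and $b^ia=v_1^{2i}a$. Step 2 gives $T_1=R\oplus v_1R$.

The map $\delta_0$ is $T_0$-linear, and $\delta_0(v_1)=[t_1]=1$. Thus $\delta_0(r+v_1r')=r'$ for $r,r'\in R$. It follows that $T_0=R$, with basis the elements $b^i$ and $b^ia$.

**Step 4: the relation $a^2=0$.** By Step 3, the element $a^2\in T_0^6$ is $0$ or $b^3$. It suffices to find a ring map from $H_0$ to an integral domain that kills $\alpha_4$ but neither $\alpha_1$ nor $\alpha_3$. Complex conjugation provides one.

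Let $C_2$ act on $A$ by $(-1)^k$ in degree $2k$. This carries the universal $2$-typical law $F(x,y)$ to $-F(-x,-y)$. The series $-[-1]_F(x)$ is a strict isomorphism from the first law to the second, and its composite with its own conjugate is the identity. These data define a map of Hopf algebroids $(A,\Gamma)\to(A,\operatorname{Map}(C_2,A))$ which is the identity on $A$. We obtain ring maps
$$
H_0\to H^*(C_2;A)\to H^*(C_2;A/2)=(A/2)[e],
$$
where $e$ generates $H^1(C_2;\mathbb F_2)$.

The class $\alpha_4$ maps into $H^1(C_2;A_8)=\operatorname{Hom}(C_2,A_8)$, which is zero because $A_8$ is torsion-free. For odd $k$, the class $\alpha_k=\frac12d(v_1^k)$ maps to the cocycle with value $-v_1^k$ on the generator of $C_2$. This reduces to $v_1^ke\ne0$. Hence $a^2=0$.

We have shown that $T_0=\mathbb F_2[b,a]/(a^2)$, which is Theorem A. ∎

Since $T_0\to T_1$ is injective, (4) also gives
$$
\alpha_1\alpha_5=\alpha_3^2\quad\text{in }\alpha_1^{-1}H_0.\tag{5}
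$$

## 5. Proof of Theorem B

We use the following standard facts about the unlocalized sphere, as [AM] does.

**(M1)** $2\eta=0$. This is Morel's relation $(1+\langle-1\rangle)\eta=0$ [Mo], since $-1$ is a square in the ground field.

**(M2)** There is a convergent multiplicative spectral sequence, the motivic Adams–Novikov spectral sequence [HKO1, HKO2, DI],
$$
E_2=H_0\otimes\mathbb Z_2[\tau]\ \Longrightarrow\ \pi_{*,*}(S^\wedge_2).
$$
For $x\in H_0^{s,u}$, the class $\tau^jx$ has filtration $s$, stem $u-s$ and weight $u/2-j$. The differential $d_r$ raises filtration by $r$, lowers stem by one, and preserves weight.

**(M3)** In low stems [DI, HKO1; see also Ho], the classes $\tau,\alpha_1,\alpha_4,\alpha_5$ are permanent cycles, and $d_3\alpha_3=\tau\alpha_1^4$. The Hopf map $\eta$ is detected by $\alpha_1$, and $\sigma$ is detected by an odd multiple of $\alpha_4$.

**Completion.** Motivic spheres are compact, so inverting $\eta$ commutes with taking homotopy groups. Multiplication by $2$ is invertible on the fibre of $S\to S_2^\wedge$. By (M1), $\eta$ therefore acts as zero on the homotopy groups of this fibre. Hence
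$$
\eta^{-1}\pi_{*,*}S=\eta^{-1}\pi_{*,*}(S_2^\wedge).
$$
The same fibre sequence shows that every element of the finite $2$-group $\pi_{9,5}(S_2^\wedge)$ lifts to $S$. So $\mu_9$ exists before completion.

**Convergence.** Suppose that $\tau^jx\neq0$ has stem $p$, weight $w$ and filtration $s$, and that $x$ has coweight $c$. Then
$$
p-w=c+j,\qquad s=2w-p+2j.
$$
Fix $m=p-w$. Since $c\geq0$, we have $0\le j\le m$. So the filtration of $\pi_{p,w}(S_2^\wedge)$ has at most $m+1$ nonzero quotients, indexed by $j$. A nonzero $d_r$ raises $j$ by $(r-1)/2$, so every nonzero differential entering or leaving these bidegrees has $r\le2m+1$.

Multiplication by $\eta$ preserves $m$ and $j$, so both bounds are uniform along it. Since filtered colimits are exact, inverting $\alpha_1$ gives a multiplicative spectral sequence converging to $\eta^{-1}\pi_{*,*}S$, with a finite filtration in each bidegree.

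**The calculation.** By Theorem A and (5), the localized page $E_2=E_3$ is a free module over
$$
B=\mathbb F_2[\alpha_1^{\pm1},\alpha_4,\alpha_5]/(\alpha_4^2)
$$
on the classes $\tau^j$ and $\tau^j\alpha_3$, for $j\ge0$. By (M3), $B$ consists of permanent cycles, and
$$
d_3(\tau^j\alpha_3)=\alpha_1^4\tau^{j+1}.
$$
Since $\alpha_1$ is a unit, $E_4=B$, and hence $E_\infty=B$.

This page is concentrated in $j=0$, so each bidegree has at most one nonzero filtration quotient. The ring $\eta^{-1}\pi_{*,*}S$ is therefore isomorphic to its associated graded ring $B$. Under this isomorphism $\eta,\sigma,\mu_9$ correspond to $\alpha_1,\alpha_4,\alpha_5$. In particular $\sigma^2$ becomes zero, so it is killed by a power of $\eta$. ∎

## 6. Two complements

### The isomorphism range

Andrews and Miller prove the following with the bounds $5s-4$ and $5s-10$.

**Proposition 5.** *The map $H_0^{s,u}\to(\alpha_1^{-1}H_0)^{s,u}$ is onto for $u-s<5s$ and bijective for $u-s<5s-6$.*

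*Proof.* As in [AM], we use Adams's vanishing theorem [Ad2, Theorem 2.1]: if a module $M$ over the Steenrod algebra is zero in negative degrees and free over the exterior algebra on $\mathrm{Sq}^1$, then $\operatorname{Ext}^{s,t}(M,\mathbb F_2)=0$ for $t<3s-2$.

Let $C$ be the subcomodule $A\{1,t_1\}$ of $\Gamma$, and put $K_n=\operatorname{Ext}_\Gamma(A,C/I_nC)$. With degrees doubled, Adams's theorem gives $K_\infty^{s,u}=0$ for $u<6s-4$.

Fix $s$. The same vanishing holds for $K_n$ when $n$ is large, since the cobar complexes agree in internal degrees below $|v_n|$. It passes from $n+1$ to $n$ by the exact sequence
$$
K_n^{s,u-|v_n|}\xrightarrow{v_n}K_n^{s,u}\to K_{n+1}^{s,u}.
$$
For $n\ge1$, use induction on $u$. For $n=0$, apply Nakayama's lemma to the finitely generated $\mathbb Z_{(2)}$-module $K_0^{s,u}$. Thus $K_0^{s,u}=0$ for $u<6s-4$.

The extension $0\to A\to C\to\Sigma^2A\to0$ gives an exact sequence
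$$
K_0^{s,u+2}\to H_0^{s,u}\xrightarrow{\alpha_1}H_0^{s+1,u+2}\to K_0^{s+1,u+2}.
$$
So multiplication by $\alpha_1$ is onto for $u<6s$ and bijective for $u<6s-6$. Both inequalities persist under $(s,u)\mapsto(s+1,u+2)$. ∎

### The motivic Adams differentials

Guillou and Isaksen [GI] computed the $E_2$-term of the localized motivic Adams spectral sequence converging to $\eta^{-1}\pi_{*,*}(S_2^\wedge)$. It is
$$
\mathbb F_2[h_1^{\pm1},y,x_2,x_3,\dots],
$$
where $h_1$ detects $\eta$, and $y$ and $x_n$ are their $v_1^4$ and $v_n$.

Grade this ring by coweight $p-w$ and Chow degree $p+f-2w$, where $f$ is the Adams filtration. Then $h_1$, $y$ and $x_n$ have degrees $(0,0)$, $(4,4)$ and $(2^n-1,1)$, and $d_r$ has degree $(-1,r-1)$. As indicated in [GI], the abutment forces the differentials.

**Proposition 6.** $d_2x_{n+1}=h_1x_n^2$ *for all $n\ge2$.*

*Proof.* Set $h_1=1$. For degree reasons, $d_2y=d_2x_2=0$ and $d_2x_{n+1}\in\{0,x_n^2\}$. Suppose that $n\ge2$ is least with $d_2x_{n+1}=0$.

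In coweights at most $2^{n+1}-1$, only the generators $y,x_2,\dots,x_{n+1}$ occur. The complex they generate is the tensor product of

* $\mathbb F_2[y,x_n^2,x_{n+1}]\{1,x_2\}$, with zero differential, and
* the complexes $\mathbb F_2[x_k^2]\{1,x_{k+1}\}$ for $2\le k<n$, each with homology $\mathbb F_2\{1\}$.

So $x_n^2$ is nonzero in $E_3$, and $E_3$ vanishes in coweight $2^{n+1}-3$. Hence $x_n^2$ is a permanent cycle. It is not hit by any $d_r$ with $r\ge3$, since the source would have positive coweight and Chow degree at most zero.

It therefore survives, in coweight $2^{n+1}-2\equiv2\pmod 4$. But Theorem B shows that the abutment is concentrated in coweights congruent to $0$ or $3$ modulo $4$. This is a contradiction. ∎
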